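\documentclass[final,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\thin}{\mathsf{thin}}
\newcommand{\bigO}{\textup{O}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\begin{frontmatter}
\title{On the thinness of block graphs and outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thinness is a width parameter, due to Mannino, Oriolo, Ricci and Chandran, that takes the value one precisely on interval graphs. It is NP-hard to compute in general. For a tree on $n$ vertices, Bonomo-Braberman, Brandwein, Gonzalez and Sansone compute it, together with an optimal representation, in $\bigO(n\log n)$ time.

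We lower this running time to $\bigO(n)$. Our algorithm applies to every block graph, and takes $\bigO(n+m)$ time on one with $m$ edges.

We also prove that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial algorithm exists for any larger treewidth. For every fixed $k\geq 3$, deciding whether the thinness is at most $k$ is NP-complete on bipartite outerplanar graphs that become a forest when one vertex is deleted. This answers a question of Bonomo-Braberman, Brandwein and Sau.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An order $\prec$ and a partition of the vertices of a graph are \emph{consistent} if, whenever $x\prec y\prec z$ with $x$ and $y$ in one class, $xz$ being an edge forces $yz$ to be an edge. The \emph{thinness} of the graph is the least number of classes in such a pair. The parameter goes back to Mannino, Oriolo, Ricci and Chandran~\cite{MORC}, and one class suffices exactly for interval graphs. Many NP-hard problems have polynomial algorithms once a consistent pair with a bounded number of classes is available~\cite{BD,MORC}, so one would like to find such pairs quickly.

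Shitov~\cite{Shitov} proved that computing the thinness is NP-hard. According to~\cite{RBB}, a recent manuscript, generated by GPT-6 Astra Pro at Shitov's prompting, shows that recognizing thinness at most $k$ is NP-complete for each fixed $k\geq2$. We know that manuscript only through this account, which mentions no restriction on treewidth. Polynomial algorithms are known for cographs~\cite{BD} and for trees. For trees, the best bound we know of is the $\bigO(n\log n)$ of Bonomo-Braberman, Brandwein, Gonzalez and Sansone~\cite{BBGS}, both for the value and for an optimal pair. Bonomo-Braberman, Brandwein and Sau~\cite{BBS} ask whether the problem is in FPT, or at least in XP, when parameterized by treewidth.

In this work we determine the complexity of the problem for every value of the treewidth. For treewidth one, we compute the thinness and an optimal pair in $\bigO(n)$ time, which is optimal. The same algorithm handles all block graphs in $\bigO(n+m)$ time (Theorems~\ref{thm:value} and~\ref{thm:solution}). For treewidth two, the problem is already NP-complete. This holds for each fixed $k\geq3$, and for bipartite outerplanar graphs obtained from a forest by adding one vertex (Theorem~\ref{thm:hard}). Thinness thus differs from pathwidth, which behaves similarly on trees but is computable in polynomial time for every bounded treewidth~\cite{BK}.

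The lemmas of Section~\ref{sec:structure} adapt the two halves of the characterization in~\cite{BBGS} to general graphs. The labels of Section~\ref{sec:algorithm} descend from those used on trees for pathwidth~\cite{EST}, linear MIM-width~\cite{HTV} and thinness~\cite{BBGS}. We assign them greedily, as in vertex ranking~\cite{Schaffer}, and read the solution off them without ever updating them. For pathwidth, optimal layouts of trees were obtained in linear time by Skodinis~\cite{Skodinis}. The plan of the reduction in Section~\ref{sec:hardness}, in which paths are packed between the barriers of a frame, is inspired by the hardness proofs for intervalizing colored graphs~\cite{ADS,BF}. Here no colors are given, and a single vertex has to enforce them.

\section{Definitions and preliminary results}

\subparagraph*{Graphs.}
Graphs are finite and simple, with $n$ vertices and $m$ edges. We write $G[X]$ for the subgraph induced by $X$, and $N[X]$ for $X$ together with all its neighbors. Two vertex sets, or subgraphs, are \emph{anticomplete} if they are disjoint and no edge joins them.

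\subparagraph*{Block graphs.}
A \emph{block} is a maximal connected subgraph with no cut vertex of its own. In a \emph{block graph} every block is complete. Trees are block graphs whose blocks are their edges.

Let $G$ be a connected block graph with $n\geq2$. Its \emph{incidence tree} $\T$ has the vertices and the blocks of $G$ as \emph{nodes}, each block being joined to the vertices it contains. It has fewer than $2n$ nodes and can be built in $\bigO(n+m)$ time~\cite{HT}. We root $\T$ at a vertex, and let $\T_a$ consist of the node $a$ and its descendants. Subtrees are always connected. For a subtree $U$, let $V(U)$ be the set of vertices of $G$ in $U$, and let $G[U]=G[V(U)]$.

Two vertices are adjacent in $G$ exactly when they have a common neighbor in $\T$. So $G[U]$ is connected or empty, and for every vertex $v$, vertices in different components of $\T-v$ are nonadjacent.

\subparagraph*{Thinness.}
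A \emph{consistent solution} is an order together with a partition consistent with it, and it is \emph{optimal} if it has $\thin(G)$ classes. Consistent solutions can be restricted to induced subgraphs, and those of the components of a graph can be concatenated, reusing the classes. Paths, stars and, more generally, caterpillars are interval graphs and have thinness one.

Fix an order $\prec$ on $V(G)$. Vertices $x\prec y$ \emph{conflict} if some $z\succ y$, called a \emph{witness}, is adjacent to $x$ and not to $y$. A partition is consistent with $\prec$ exactly when no class contains two conflicting vertices. A \emph{knot} of an induced subgraph $D$ is a nonempty set of vertices of $D$, any two of which conflict with a witness in $D$. Its \emph{peak} is its last vertex. The conflict graph is a co-comparability graph, hence perfect, and this gives the following.

\begin{theorem}[\cite{BD}, see also~\cite{BBGS}]\label{thm:knot}
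If $\thin(D)\geq k$, then $D$ has a knot of size $k$ under every order.
\end{theorem}

An edge $uu'$ \emph{spans} a vertex $y$ if $u\prec y\prec u'$; we always write its earlier end first. If a connected subgraph avoids $y$ and has vertices on both sides of $y$, then one of its edges spans $y$.

\subparagraph*{Model of computation.}
We use the standard RAM with words of $\Theta(\log n)$ bits, and one known data structure.

\begin{theorem}[Gabow and Tarjan~\cite{GT}]\label{thm:GT}
Let a tree on $p$ nodes be given in advance, each node forming its own set. Any sequence of $q$ operations, each of which either finds the set containing a node or merges the sets containing the ends of a tree edge, can be performed in $\bigO(p+q)$ time.
\end{theorem}

\section{Structural bounds on the thinness}\label{sec:structure}

\subsection{Pendant Layout Lemma}

Our upper bounds come from the following form of the Path Layout Lemma of~\cite{BBGS}.

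\begin{lemma}[Pendant Layout Lemma]\label{lem:layout}
Let $V(G)$ be the disjoint union of $I,W_1,\dots,W_q$, where each $W_i$ has no neighbor outside itself except possibly one vertex $v_i\in I$. Take a consistent solution for $G[I]$ with one class, numbered $k+1$, and a consistent solution for each $G[W_i]$ with classes among $1,\dots,k$. Insert each $W_i$, as a contiguous segment, after $v_i$ and before the next vertex of $I$. The result is a consistent solution for $G$.
\end{lemma}

\begin{proof}
Let $x\prec y\prec z$, with $x$ and $y$ in one class and $xz$ an edge. If $x\in W_i$, then $z\in W_i$ because $v_i\prec x$, and so $y\in W_i$. If $x\in I$, then $y\in I$. In this case $z\in I$ too, since $z\in W_i$ would give $x=v_i$, and no vertex of $I$ lies between $v_i$ and $W_i$. Either way the triple lies within one of the given solutions, so $yz$ is an edge.
\end{proof}

\subsection{Lower bounds}

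The next lemma isolates the main step in the lower bound of~\cite{BBGS}.

\begin{lemma}[Spanning Lemma]\label{lem:span}
Let $Q$ be a knot of $D$ with peak $y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If an edge $uu'$ spans $y$ and is anticomplete to $D$, then $Q\cup\{u\}$ is a knot of $G[V(D)\cup\{u,u'\}]$ with peak $y$.
\item If the order is consistent with a partition into at most $|Q|$ classes, then every connected subgraph anticomplete to $D$ lies entirely on one side of $y$.
\item Suppose that the order is consistent with a partition into at most $|Q|+1$ classes. If two edges $uu'$ and $xx'$ span $y$ and are anticomplete to $D$, then the later of $u$ and $x$ is adjacent to both $u'$ and $x'$. In particular, the two edges are not anticomplete to each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q\in Q$. If $u\prec q$, then $u'$ witnesses a conflict between $u$ and $q$. If $q\prec u$, then $q\neq y$, so $q$ and $y$ have a witness $z$ in $D$. This vertex comes after $u$, and is adjacent to $q$ and not to $u$.

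(b) Otherwise one of its edges spans $y$, and (a) gives $|Q|+1$ pairwise conflicting vertices.

(c) This is clear if $u=x$, so let $u\prec x$. If $x$ is not adjacent to $u'$, then $u$ and $x$ conflict. By (a), the set $Q\cup\{u,x\}$ then consists of $|Q|+2$ pairwise conflicting vertices.
\end{proof}

\begin{lemma}[Three Subgraphs Lemma]\label{lem:three}
Let $D_1,D_2,D_3$ be induced subgraphs of $G$, each of thinness at least $k\geq1$. If any two of them lie in a connected subgraph anticomplete to the third, then $\thin(G)\geq k+1$.
\end{lemma}

\begin{proof}
Suppose that $G$ has a consistent solution with at most $k$ classes. By Theorem~\ref{thm:knot}, each $D_i$ has a knot of size $k$, with peak $y_i$. We may assume $y_1\prec y_2\prec y_3$. The connected subgraph containing $D_1$ and $D_3$ then contradicts Lemma~\ref{lem:span}(b) at $y_2$.
\end{proof}

We recall a family of trees from~\cite{BBGS}. Let $R_1$ be a single vertex, its root. The root of $R_{k+1}$ has three neighbors, each joined to the root of its own copy of $R_k$. Lemmas~\ref{lem:layout} and~\ref{lem:three} give $\thin(R_k)=k$. We call $R_2$ a \emph{spider}.

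In a block graph, the Three Subgraphs Lemma can be applied recursively along the incidence tree.

\begin{definition}[arms and rich subtrees]
A subtree of $\T$ is \emph{$1$-rich} if it contains a vertex of $G$. An \emph{$i$-arm} at a node $f$ is a pair $(v,D)$, where $v\neq f$ is a vertex of $G$ and $D$ is an $i$-rich subtree lying in a component of $\T-v$ that does not contain $f$. Its \emph{direction} is the neighbor of $f$ on the path to $v$. A subtree is \emph{$(i+1)$-rich} if it contains a node $f$ and three $i$-arms at $f$ with different directions.
\end{definition}

A subtree that contains an $i$-rich subtree is itself $i$-rich.

\begin{lemma}\label{lem:rich}
If $U$ is $i$-rich, then $\thin(G[U])\geq i$ and $|V(U)|\geq3^{i-1}$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=1$ being clear. Let $U$ contain three $i$-arms $(v_h,D_h)$ at $f$ with different directions. The subtrees $D_h$ are disjoint, so $|V(U)|\geq3^i$. The smallest subtree containing $f$, $D_1$ and $D_2$ lies in $U$, and in the component of $\T-v_3$ that contains $f$. Its vertices therefore induce a connected graph anticomplete to $G[D_3]$. The same holds for the other two pairs, and Lemma~\ref{lem:three} gives $\thin(G[U])\geq i+1$.
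\end{proof}

\section{Computing the thinness of a block graph}\label{sec:algorithm}

Components can be treated separately, so in the definitions and lemmas of this section $G$ is a connected block graph with $n\geq2$.

The algorithm goes from the leaves of $\T$ to the root and gives each node a level. Connected sets of nodes of equal level will correspond to interval graphs, and the levels will serve as classes. Each node also receives a type, which records how far its interval graph can still grow, and a set of levels that are unavailable to its parent.

\begin{definition}[labels]\label{def:labels}
Each node $a$ has a \emph{level} $\lambda(a)\geq0$, a \emph{type} $\tau(a)\in\{0,1,2,3\}$ and a set $S(a)$ of positive integers. Nodes of type $3$ are \emph{closed} and the others are \emph{open}. The label of $a$ is obtained from those of its children as follows.
\begin{enumerate}
\item Let $\Sigma$ be the union of the sets $S(c)$ over the children $c$ of $a$. Let $j$ be the largest number that is the level of an open child or belongs to $S(c)$ for two different children $c$, with $j=0$ if there is no such number. Let $A$ be the set of open children of level $j$, and let $t=\sum_{c\in A}\tau(c)$.
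\item The node $a$ \emph{overflows} if at least one of these conditions holds:
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item $a$ is a vertex and $j=0$;
\item $j\in\Sigma$;
\item $t\geq3$;
\item $a$ is a vertex, $|A|\geq2$, and some node of $A$ has type $2$.
\end{enumerate}
\item If $a$ overflows, then $\lambda(a)$ is the least integer greater than $j$ that is not in $\Sigma$, and $\tau(a)=0$.
\item Otherwise $\lambda(a)=j$. A block gets $\tau(a)=t$. A vertex gets $\tau(a)=3$ if some node of $A$ has type $2$, and $\tau(a)=\max\{t,1\}$ if not.
\item The set $S(a)$ consists of the elements of $\Sigma$ greater than $\lambda(a)$, together with $\lambda(a)$ itself if $a$ is closed.
\end{enumerate}
\end{definition}

Vertices have positive level, and nodes of level $0$ are blocks of type $0$. The following two properties are immediate from the definition, the second by induction.

\begin{observation}\label{obs:levels}
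Let $a$ be a node.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The level $\lambda(a)$ is not in $\Sigma$. It is at least the level of every open child, and greater than every number that belongs to the sets of two children.
\item We have $i\in S(a)$ if and only if $\T_a$ contains a closed vertex $w$ of level $i$ such that all other nodes on the path from $w$ to $a$ have level less than $i$.
\end{enumerate}
\end{observation}

Call a child \emph{tied} if it has the same level as its parent. By (L1), a closed child is never tied. So a node that overflows has no tied children, and the tied children of any other node form its set $A$. This set is nonempty when $j\geq1$, since otherwise (O2) would hold. The rule for types now gives the following.

\begin{observation}\label{obs:types}
Let $a$ be a node of positive level.
\begin{enumerate}[label=\textup{(T\arabic*)},start=0]
\item If $\tau(a)=0$, all its tied children have type $0$, and it has none if it is a vertex.
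\item If $\tau(a)=1$, it has a tied child. At most one tied child has type $1$, exactly one if $a$ is a block, and the others have type $0$.
\item If $\tau(a)=2$, its tied children of nonzero type are either two nodes of type $1$ or a single node of type $2$. The latter can happen only if $a$ is a block.
\item If $\tau(a)=3$, it is a vertex with exactly one tied child, and that child has type $2$.
\end{enumerate}
\end{observation}

\subsection{The levels are a lower bound}

Let $U_i(a)$ be the subtree formed by $a$ and those descendants whose path to $a$ has, apart from $a$, only nodes of level at most $i$. Write $U(a)=U_{\lambda(a)}(a)$.

\begin{lemma}\label{lem:lower}
If $\lambda(a)\geq1$, then $U(a)$ is $\lambda(a)$-rich.
\end{lemma}

\begin{proof}
Assume the statement for all proper descendants of $a$. Call a pair $(v,D)$ a \emph{downward $i$-arm} if $v$ is a vertex and $D$ is an $i$-rich subtree of $\T_v-v$. Such a pair is an $i$-arm at every node outside $\T_v$. We first prove two facts about a proper descendant $c$ of $a$ with level $i\geq1$.

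\emph{Fact 1. If $\tau(c)=1$, then $U(c)$ contains a downward $i$-arm.} Descend from $c$ through tied children of type $1$ for as long as possible. By (T1) we stop at a vertex $v$ that has a tied child $b$. Then $(v,U(b))$ is the required arm.

\emph{Fact 2. If $\tau(c)\geq2$, then $U(c)$ contains a node $f$ and two downward $i$-arms at $f$ whose directions are different children of $f$. If $c$ is closed, then $f\neq c$.} Descend from $c$ through tied children of type $2$ for as long as possible. By (T2) and (T3) we stop at a node $f$ of type $2$ with two tied children of type $1$, and Fact~1 applies to both.

We call $f$ the \emph{fork} of $c$. Any subtree that contains $U(c)$ and an $i$-arm at $f$ directed to the parent of $f$ is $(i+1)$-rich.

If $a$ does not overflow, then $U(a)\supseteq U(c)$ for a tied child $c$, and we are done. Suppose that $a$ overflows. We show that $U_i(a)$ is $(i+1)$-rich for $i=j,\dots,\lambda(a)-1$, which suffices. We start with $i=j$. Note that each of (O2), (O3) and (O4) implies $j\geq1$.

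\begin{itemize}
\item \emph{Case} (O1). The subtree $U_0(a)$ contains the vertex $a$.

\item \emph{Case} (O2). Let $j\in S(c)$, and let $w\in\T_c$ be the closed vertex of level $j$ given by (L2). We have $c\notin A$, because the set of an open node contains only numbers above its level. By the choice of $j$, some other child $c'$ satisfies $c'\in A$ or $j\in S(c')$. So $\T_{c'}\cap U_j(a)$ contains a $j$-rich subtree $D$, namely $U(c')$, or $U(w')$ for the closed vertex $w'$ given by (L2). Then $(w,D)$ is a third arm at the fork of $w$.

\item \emph{Case} (O3). If three nodes of $A$ have type $1$, Fact~1 gives three arms at $a$. Otherwise $A$ contains a node $c$ of type $2$ and another node $c'$ of nonzero type. By Fact~1 or Fact~2, $U(c')$ contains a downward $j$-arm, and this is a third arm at the fork of $c$.

\item \emph{Case} (O4). Let $c\in A$ have type $2$, and let $c'$ be another node of $A$. Then $(a,U(c'))$ is a third arm at the fork of $c$.
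\end{itemize}
In each case the three arms lie in $U_j(a)$.

Now let $j<i<\lambda(a)$, and assume that $U_{i-1}(a)$ is $i$-rich. By the choice of $\lambda(a)$ we have $i\in\Sigma$. So (L2) gives a closed vertex $w\neq a$ of level $i$ with $U(w)\subseteq U_i(a)$. The subtree $U_{i-1}(a)$ contains $a$ and avoids $w$. Hence $(w,U_{i-1}(a))$ is a third arm at the fork of $w$, and $U_i(a)$ is $(i+1)$-rich.
\end{proof}

\subsection{The levels are an upper bound}

\begin{definition}[region, core and piece]
A \emph{$j$-region} is a component $K$ of the subforest of $\T$ induced by the nodes of level at most $j$, provided that $K$ has a node of level $j$. Its \emph{core} $C$ is the set of its nodes of level $j$. Its \emph{piece} $I(K)$ is the set of vertices of $K$ that belong to $C$ or are contained in a block of $C$.
\end{definition}

A $0$-region is a single block, and its piece is empty.

\begin{lemma}\label{lem:core}
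Let $K$ be a $j$-region with $j\geq1$. Its core $C$ is a subtree, and $G[I(K)]$ has a consistent solution with one class. Given $C$, this solution can be found in time proportional to the sum of the degrees in $\T$ of the nodes of $C$.
\end{lemma}

\begin{proof}
Suppose that $C$ is not connected. Then some path in $K$ has both ends of level $j$ and a nonempty interior of lower levels. Let $a$ be its topmost node. An end other than $a$ has a parent of lower level, so it is closed by (L1). By (L2), $j\in S(c)$ for the child $c$ of $a$ on the way to that end. If $a$ is an end, we get $\lambda(a)\in\Sigma$. If not, $j$ belongs to the sets of two children although $\lambda(a)<j$. Both contradict (L1).

Next we list the blocks of $C$ so that those containing any given vertex are consecutive. If the top node of $C$ has type $0$, then by (T0) there is at most one block to list. Otherwise, by Observation~\ref{obs:types}, the nodes of type $1$ in $C$, together with the lowest node of type $2$ if there is one, form a path $P$. It contains every vertex of $C$ of type $1$ or $2$.

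A vertex contained in two blocks of $C$ belongs to $C$ and has a tied child. It is not closed, since by (T3) a closed vertex has just one neighbor in $C$. So it has type $1$ or $2$ and lies on $P$. Moreover, each block of $C$ outside $P$ is adjacent to exactly one vertex of $P$: its parent if the block has type $0$, and its tied child of type $2$ otherwise. Now walk along $P$. At a block, list it. At a vertex, list the blocks of $C$ outside $P$ that contain it. This list has the required property.

If $C$ has no block, then $I(K)$ is a single vertex. Otherwise, order $I(K)$ by the last listed block that contains each vertex, breaking ties arbitrarily. Let $x\prec y\prec z$ with $xz$ an edge. Since $C\cup I(K)$ is a subtree, the block containing $x$ and $z$ belongs to $C$. It is listed no later than the last block of $x$, hence no later than the last block of $y$, which in turn is no later than the last block of $z$. By consecutiveness, $z$ belongs to the last block of $y$, so $yz$ is an edge.

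The list and the order are produced by a constant number of scans of the adjacency lists of the nodes of $C$.
\end{proof}

The components of $K-C$ are regions of lower level, which we call the \emph{subregions} of $K$. Each subregion $K'$ is joined to $C$ by exactly one edge of $\T$. One end of that edge is a vertex of $G$, the \emph{anchor} $v(K')$. The anchor may lie in $C$ or in $K'$, and in both cases it belongs to $I(K)$.

\begin{lemma}\label{lem:upper}
For every $j$-region $K$, the graph $G[K]$ has a consistent solution with classes among $1,\dots,j$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ there are no vertices. For $j\geq1$, the sets $W(K')=V(K')\setminus\{v(K')\}$, over all subregions $K'$, partition $V(K)\setminus I(K)$.

Let $x\in W(K')$ be adjacent to $z\in V(K)$, and let $b$ be the block containing both. Then $b\in K$. As $x$ is not the anchor, $xb$ is not the edge joining $K'$ to $C$, so $b\in K'$. Hence $z\in K'$ or $z=v(K')$. Thus the only possible neighbor of $W(K')$ in the rest of $G[K]$ is $v(K')$.

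Restrict the solution for each $G[K']$ to $W(K')$, give $I(K)$ the class $j$ and the order of Lemma~\ref{lem:core}, and apply the Pendant Layout Lemma.
\end{proof}

\begin{theorem}\label{thm:value}
The thinness of a connected block graph with $n\geq2$ is the largest level of a node of its incidence tree. The thinness of any block graph can be computed in $\bigO(n+m)$ time.
\end{theorem}

\begin{proof}
Let $k$ be the largest level. Lemmas~\ref{lem:rich} and~\ref{lem:lower} give $\thin(G)\geq k$. Since $\T$ is a $k$-region, Lemma~\ref{lem:upper} gives $\thin(G)\leq k$.

By Lemmas~\ref{lem:rich} and~\ref{lem:lower}, every level is also at most $L=1+\lfloor\log_3n\rfloor$. So each set $S(a)$ fits in one word as a bit vector. Scanning the children of $a$, we obtain $\Sigma$ and the set of numbers that occur twice with $\bigO(1)$ bitwise operations per child. Apart from these scans, Definition~\ref{def:labels} needs the largest element of a set, and the least integer above $j$ missing from a set. We tabulate both beforehand for all subsets of $\{1,\dots,L\}$ and all $j\leq L$. This takes $\bigO(L^22^L)=\bigO(n)$ time, because $2^L\leq2n^{0.64}$. Each node then costs time proportional to its degree, so all labels are computed in $\bigO(n)$ time once $\T$ is built.
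\end{proof}

In particular, $\T$ is $\thin(G)$-rich. The proof of Lemma~\ref{lem:rich} therefore extends the Characterization Theorem of~\cite{BBGS} to block graphs.

\begin{corollary}
A block graph has thinness greater than $k\geq1$ if and only if it has three induced subgraphs satisfying the hypothesis of the Three Subgraphs Lemma.
\end{corollary}

\subsection{Finding an optimal consistent solution}

\begin{theorem}\label{thm:solution}
An optimal consistent solution for a block graph can be found in $\bigO(n+m)$ time. For a tree, the time is $\bigO(n)$.
\end{theorem}

\begin{proof}
We compute the labels and then carry out the proof of Lemma~\ref{lem:upper} in three steps, each taking $\bigO(n)$ time.

\emph{Cores and pieces.} By Lemma~\ref{lem:core}, the cores are the components of the forest obtained from $\T$ by deleting the edges whose ends have different levels. The piece of a core of level $j$ consists of the vertices in the core and the vertices of lower level adjacent in $\T$ to its blocks. The cores are disjoint, so by Lemma~\ref{lem:core} all pieces and their orders are found in $\bigO(n)$ time. In particular, the total size of the pieces is $\bigO(n)$.

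\emph{Subregions and anchors.} We process the cores by increasing level, using the structure of Theorem~\ref{thm:GT} on $\T$. The nodes already processed are kept grouped into the components they induce. Each such component is a region, and is marked with its core. To process the core $C$ of a region $K$, we take every edge from $C$ to a node of lower level and find the set containing that node. This identifies a subregion $K'$, and the edge gives its anchor. We attach $K'$ to the entry of $v(K')$ in the order of $I(K)$. Then we merge along these edges and along the edges inside $C$, and mark the new set with $C$. There are $\bigO(n)$ operations in total.

\emph{Output.} To \emph{print} a $j$-region $K$, go through $I(K)$ in order. At each vertex $v$, output $v$ with class $j$ unless it has been output before, and then print the subregions of $K$ whose anchor is $v$. When a subregion is printed, its anchor has already been output and none of its other vertices has. By induction, the call therefore outputs the solution of Lemma~\ref{lem:upper} for that subregion, with the anchor removed. Printing $\T$ thus yields a consistent solution with $\thin(G)$ classes, and visits each entry of each piece once.
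\end{proof}

\section{Hardness on outerplanar graphs}\label{sec:hardness}

Suppose that $G-s$ is a forest. Placing $s$ first, in a class of its own, shows that $\thin(G)$ equals $\thin(G-s)$ or $\thin(G-s)+1$. The first of these numbers can be computed in linear time. We show that choosing between the two is NP-hard.

We reduce from \textsc{Bin Packing}: given items with positive integer sizes and $d$ bins of capacity $B$, can the items be distributed so that no bin exceeds its capacity? This problem is NP-complete even when all numbers are written in unary~\cite{GJ}. After multiplying the sizes and $B$ by $3$, we may assume that every size is at least $3$. Let $M=dB$.

\subsection{The construction}

A \emph{branch} is a spider together with one more vertex, its \emph{connector}, adjacent to the root of the spider. By the Pendant Layout Lemma, a branch has a consistent solution with two classes. We fix one such solution. The graph $G$ consists of the following parts, in which certain vertices are called \emph{red}.

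\begin{itemize}
\item \emph{The frame $F$.} Take a path $v_{-5},v_{-4},\dots,v_{2M+5}$. Its \emph{hubs} are
\[
c_{-1}=v_{-5},\qquad c_j=v_{2jB}\quad(0\leq j\leq d),\qquad c_{d+1}=v_{2M+5}.
\]
Join each hub $c_j$ to the connectors of five new branches, and let $X_j$ be the tree formed by $c_j$ and these branches. Attach a leaf $\ell^-$ to $v_{-3}$ and a leaf $\ell^+$ to $v_{2M+3}$. The red vertices of $F$ are $\ell^-$, $\ell^+$ and $v_0,v_2,\dots,v_{2M}$.

\item \emph{The item trees.} For each item, of size $a$, take a new path $w_{-2},\dots,w_{8a+2}$. For $0\leq i\leq a$, attach a pendant path on two new vertices to $w_{8i}$. Together with $w_{8i-2},\dots,w_{8i+2}$ it forms a spider $Y_i$. The red vertices are $w_{8i+4}$ for $0\leq i<a$.

\item \emph{The apex.} Add a vertex $s$ adjacent to exactly the red vertices.
\end{itemize}

The graph $G$ is connected and has polynomial size, and $G-s$ is a forest. In each component of $G-s$, the red vertices lie on one path and at even distances from each other. So $G$ is bipartite. It is also outerplanar, since it is obtained from subgraphs of fans by identifying their apexes and attaching pendant trees. Each $X_j$ contains $R_3$, so $\thin(X_j)\geq3$. Every spider of an item tree is anticomplete to $s$ and to all red vertices.

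The idea is that, until $s$ appears, a class that has received a red vertex can receive only red vertices. The spider of an item needs the two other classes, so it can be laid out only while the frame pauses at a red vertex. Each of the spiders of an item needs a different pause, and no item can be carried across a hub.

\begin{lemma}\label{lem:yes}
If the items can be packed, then $\thin(G)\leq3$.
\end{lemma}

\begin{proof}
Give each item of size $a$ in bin $j$ an interval $[\alpha,\alpha+a]\subseteq[(j-1)B,jB]$ with integer ends, so that the intervals have disjoint interiors. Start with the order $v_{-5},\dots,v_{2M+5}$ and make the following insertions.
\begin{itemize}
\item For each item and $0\leq i\leq a$, insert $Y_i$ right after $v_{2(\alpha+i)}$. It is ordered along $w_{8i-2},\dots,w_{8i+2}$, with the pendant path right after $w_{8i}$, the neighbor of $w_{8i}$ first.
\item For each item and $0\leq i<a$, insert $w_{8i+3},w_{8i+4},w_{8i+5}$ right after $v_{2(\alpha+i)+1}$.
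\item Right after each hub, insert its branches one by one, each in its fixed order.
\item Insert $\ell^-$ right after $v_{-3}$, and $\ell^+,s$ right after $v_{2M+3}$.
\end{itemize}
Several insertions can follow the same vertex $v_h$. In that case the last spider of an item goes first, then the branches, and then the first spider of the next item. No interval has a multiple of $B$ in its interior. Hence consecutive inserted segments of one item are separated by a single vertex $v_h$ and nothing else.

Class $3$ consists of the red vertices, $s$, $c_{-1}$ and $c_{d+1}$. Class $2$ contains the vertices $w_h$ that are not red. Class $1$ contains the remaining vertices $v_h$ and the pendant paths of the items. The branches use classes $1$ and $2$ according to their fixed solution.

Let $x\prec y\prec z$, with $x$ and $y$ in one class and $xz$ an edge. If $x$ is in a branch, then so are $z$ and $y$, and $yz$ is an edge. If $z=s$, then $x$ is red. Every vertex of class $3$ between a red vertex and $s$ is red, so again $yz$ is an edge. In the remaining cases no such $y$ exists:
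\begin{itemize}
\item If $x=v_h$ is in class $3$, only spiders and branches are inserted after it, and they use classes $1$ and $2$.
\item If $x=v_h$ is in class $1$, only vertices of classes $2$ and $3$ are inserted after it.
\item If $x=w_h$ is red, it is followed immediately by $w_{h+1}$.
\item If $x=w_h$ is in class $2$, then $z$ comes no later than $w_{h+1}$. Between $w_h$ and $w_{h+1}$ there is at most a pendant path or one vertex of the frame path, and these are not in class $2$.
\item The first vertex of a pendant path is followed immediately by its only later neighbor. All other vertices have no later neighbor different from $s$.\qedhere
\end{itemize}
\end{proof}

\subsection{Recovering a packing}

In this subsection we fix a consistent solution for $G$ with at most three classes. By Theorem~\ref{thm:knot}, we can choose a knot of size two in each spider of a branch and in each spider $Y_i$ of an item tree. We call its peak the peak of that spider. Lemma~\ref{lem:span}(c) applies to all these knots.

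Choose also knots of size three in $X_{-1}$ and $X_{d+1}$, with peaks $t_{-1}$ and $t_{d+1}$. The frame is symmetric, so we may assume $t_{-1}\prec t_{d+1}$. The graph $G-N[X_{-1}]$ is connected and contains $t_{d+1}$, so by Lemma~\ref{lem:span}(b) it lies after $t_{-1}$. Likewise, $G-N[X_{d+1}]$ lies before $t_{d+1}$. Thus the item trees, the trees $X_0,\dots,X_d$ and all red vertices lie between $t_{-1}$ and $t_{d+1}$.

Let $P$ be the path from $t_{-1}$ to $t_{d+1}$ in $F$. Let $P'$ be the path obtained from $P$ by replacing $v_{-2},\dots,v_{2M+2}$ with $\ell^-,s,\ell^+$. Each of these paths has an edge spanning any given vertex that lies between $t_{-1}$ and $t_{d+1}$ and is not on that path.

The first step is to show that $s$ comes late.

\begin{lemma}\label{lem:hub}
For $0\leq j\leq d$, the tree $X_j$ has a knot of size three whose peak $t_j$ satisfies $c_j\prec t_j\prec s$.
\end{lemma}

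\begin{proof}
Write $c=c_j$. Number its branches so that the peaks of their spiders satisfy $y_1\prec\dots\prec y_5$, and let $q_1,\dots,q_5$ be their connectors. For each $i$, let $u_iu_i'$ be an edge of $P'$ that spans $y_i$. The only edge between $P'$ and $X_j$ is $sc$.

For $h\neq i$, branch $h$ is anticomplete both to $P'$ and to the spider of $y_i$. By Lemma~\ref{lem:span}(c), none of its edges spans $y_i$. Therefore $q_h\prec y_i$ for $h<i$, and $y_i\prec q_h$ for $h>i$.

Suppose that $y_4\prec c$, and let $i\in\{2,4\}$. The edge $q_{i-1}c$ spans $y_i$ and is anticomplete to its spider. By Lemma~\ref{lem:span}(c), the later of $q_{i-1}$ and $u_i$ is adjacent to both $c$ and $u_i'$. Since $q_{i-1}$ has no neighbor on $P'$, we get $q_{i-1}\prec u_i$ and $u_i=s$. But then
\[
s=u_2\prec y_2\prec q_3\prec u_4=s,
\]
which is absurd.

Hence $c\prec y_4$, and the edge $cq_5$ spans $y_4$. The later of $c$ and $u_4$ is adjacent to both $q_5$ and $u_4'$. It must be $c$, so $u_4'=s$ and $y_4\prec s$. By Lemma~\ref{lem:span}(a), adding $c$ to the knot of the fourth spider gives the required knot, with $t_j=y_4$.
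\end{proof}

For $0\leq j\leq d+1$, let \emph{gap $j$} be the set of vertices strictly between $t_{j-1}$ and $t_j$.

\begin{lemma}\label{lem:gaps}
We have $t_{-1}\prec t_0\prec\dots\prec t_{d+1}$, and each item tree lies in a single gap. The number of red vertices of $F$ is two in gap $0$, exactly $B$ in each of the gaps $1,\dots,d$, and one in gap $d+1$. Every red vertex of $P$ precedes $s$.
\end{lemma}

\begin{proof}
For $0\leq j\leq d$, the forest $F-N[X_j]$ has two components, one containing $t_{-1}$ and the other $t_{d+1}$. By Lemma~\ref{lem:span}(b), the first lies before $t_j$ and the second after it. This orders the peaks. Together with $c_j\prec t_j$, it also locates the red vertices of $F$. Gap $0$ contains $\ell^-$ and $v_0$. For $1\leq j\leq d$, gap $j$ contains the vertices $v_{2i}$ with $(j-1)B<i\leq jB$. Gap $d+1$ contains $\ell^+$. In particular, the red vertices of $P$ precede $t_d$, which precedes $s$. Finally, each item tree is connected and anticomplete to every $X_j$, so it lies on one side of every $t_j$.
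\end{proof}

\begin{lemma}\label{lem:items}
Let $y_0\prec\dots\prec y_a$ be the peaks of the spiders of an item tree.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every other item tree lies on one side of each $y_i$.
\item For $1\leq i\leq a$, a red vertex of this item tree lies between $y_{i-1}$ and $y_i$.
\item We have $y_{a-1}\prec s$.
\item If $1\leq i\leq a$ and $y_i\prec s$, then a red vertex of $F$ lies between $y_{i-1}$ and $y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, let $u_iu_i'$ be an edge of $P$ that spans $y_i$. It is anticomplete to all item trees. By Lemma~\ref{lem:span}(c), a connected subgraph of an item tree that is anticomplete to the spider of $y_i$ lies on one side of $y_i$. This proves (a).

(b) Let $r$ be a red vertex on the path of the item tree from $y_{i-1}$ to $y_i$. The subpath from $r$ to $y_i$ is anticomplete to the spider of $y_{i-1}$, so $y_{i-1}\prec r$. The subpath from $r$ to $y_{i-1}$ is anticomplete to the spider of $y_i$, so $r\prec y_i$.

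(c) Suppose that $s\prec y_{a-1}$. By (b), the item tree has a red vertex $r\succ y_{a-1}$, and the edge $sr$ spans $y_{a-1}$. By Lemma~\ref{lem:span}(c), either $u_{a-1}$ is adjacent to $r$, or $s$ is adjacent to $u_{a-1}'$. The first is false because $u_{a-1}$ is in $F$. The second is false because $u_{a-1}'$ follows $s$, whereas all red vertices of $P$ precede $s$.

(d) Let $r$ be the last red vertex of $G$ before $y_i$. By (b), it exists and $y_{i-1}\prec r$. The edge $rs$ spans $y_i$ and is anticomplete to its spider. If $r\prec u_i$, then Lemma~\ref{lem:span}(c) makes $u_i$ adjacent to $s$, hence red, against the choice of $r$. So $u_i\preceq r$, and the same lemma makes $r$ adjacent to $u_i'$. Therefore $r$ belongs to $F$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\thin(G)\leq3$, then the items can be packed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:items}(c) and (d), the gap of an item of size $a$ contains at least $a-1\geq2$ red vertices of $F$. So it is not gap $d+1$, and the item tree lies before $t_d$, hence before $s$. By Lemma~\ref{lem:items}(d), at least $a$ red vertices of $F$ lie between its first and last peaks. As $a\geq3$, the item is not in gap $0$.

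By Lemma~\ref{lem:items}(a), these stretches of the order are disjoint for different items. For $1\leq j\leq d$, the items in gap $j$ therefore have total size at most $B$, and we put them in bin $j$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $k\geq3$, deciding whether $\thin(G)\leq k$ is NP-complete, even if $G$ is connected, bipartite and outerplanar, and has a vertex whose deletion leaves a forest.
\end{theorem}

\begin{proof}
A consistent solution can be checked in polynomial time. For $k=3$, hardness follows from Lemmas~\ref{lem:yes} and~\ref{lem:no}, applied to the graph $G_3=G$ constructed above.

For $k\geq4$, build $G_k$ from $G_{k-1}$ and two copies of $R_k$, with roots $r_1$ and $r_2$. Add a vertex $x$ with three new neighbors $x_1,x_2,x_3$. Join $x_1$ to $r_1$, $x_2$ to $r_2$, and $x_3$ to any one vertex of $G_{k-1}$. This only attaches a pendant tree to $G_{k-1}$, so all the properties in the statement are preserved.

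If $\thin(G_{k-1})\geq k$, the Three Subgraphs Lemma gives $\thin(G_k)\geq k+1$. Suppose instead that $\thin(G_{k-1})\leq k-1$. The set $I=N[\{r_1,x_1,x,x_2,r_2\}]$ induces a caterpillar. The components of $G_k-I$ are $G_{k-1}$ and six copies of $R_{k-1}$, and each has one neighbor in $I$. The Pendant Layout Lemma gives $\thin(G_k)\leq k$. By induction, $\thin(G_k)\leq k$ if and only if the items can be packed.
\end{proof}

\begin{corollary}
Computing the thinness takes linear time on graphs of treewidth one, and is NP-hard on graphs of treewidth at most $t$ for every $t\geq2$. Unless $\mathrm{P}=\mathrm{NP}$, the problem is not in XP when parameterized by the sum of the thinness, the pathwidth and the feedback vertex set number.
\end{corollary}

\begin{proof}
Outerplanar graphs have treewidth at most two. Each component of $G_3-s$ is a path with pendant trees of pathwidth at most two, so $G_3$ has pathwidth at most four. Its thinness is at most $\thin(G_3-s)+1$, which is at most five by the Pendant Layout Lemma, and its feedback vertex set number is one.
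\end{proof}

Two cases remain open here. We do not know the complexity of recognizing thinness at most two on graphs of bounded treewidth. Nor do we know the complexity of computing the thinness of cactus graphs, which lie between trees and outerplanar graphs.

\end{document}
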